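\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{con}{Conjecture}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{An asymptotically sharp threshold for the\\ non-uniform birthday problem on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the vertices of a simple graph $G=(V,E)$ independently according to a probability distribution $\bp$ on $q$ colors. Fadnavis asked whether the uniform distribution maximizes the probability that the coloring is proper. This fails in general, but she proved it for $q>4\cdot10^4\Delta^4$, where $\Delta$ is the maximum degree. We show that the uniform distribution is the unique maximizer whenever $q\ge\theta:=\max_{uv\in E}(d(u)+d(v))$, and that for large $\theta$ this bound cannot be lowered to $\theta-\sqrt{6\theta}$. In particular, $2\Delta$ colors always suffice. We also show that some graphs need $(1/\ln2-o(1))\Delta$ colors. As a consequence, for $q\ge\theta$ the Tur\'an graph has more copies of $G$ than any other $q$-colorable graph of the same sufficiently large order.
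\end{abstract}

\section{Introduction}\label{sec1}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices and at least one edge. A vertex $v$ has neighborhood $N(v)$, closed neighborhood $N[v]=N(v)\cup\{v\}$ and degree $d(v)$. Write $\Delta(G)$ for the maximum degree of $G$, and
\[
\theta(G):=\max_{uv\in E}\,(d(u)+d(v))
\]
for its {\it Ore-degree}. Thus $\Delta(G)+1\le\theta(G)\le2\Delta(G)$.

For an integer $q\ge2$, put $[q]=\{1,\dots,q\}$. A map $f:V\to[q]$ is a {\it proper $q$-coloring} if no edge is monochromatic, and $P(G,q)$ is the number of such maps. In the variables $\bx=(x_1,\dots,x_q)$, Stanley's {\it chromatic symmetric function}~\cite{Sta} is
\[
X_G(\bx):=\sum_f\prod_{v\in V}x_{f(v)},
\]
where $f$ runs over the proper $q$-colorings of $G$. If the vertices are colored independently according to a probability distribution $\bp=(p_1,\dots,p_q)$, then the coloring is proper with probability $X_G(\bp)$. For the uniform distribution $\bu=(1/q,\dots,1/q)$ this probability is $P(G,q)/q^n$.

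When $G$ is complete, $X_G(\bp)$ is the chance that $n$ people have distinct birthdays, and it is classical that this chance is largest at $\bp=\bu$ (see~\cite{Blo,Mun}). In 2011, Fadnavis~\cite{Fad1} considered the version in which only coincidences between friends count, and asked whether
\begin{equation}\label{eq1}
X_G(\bp)\le X_G(\bu)\quad\text{for every probability distribution $\bp$ on $[q]$.}
\end{equation}
An example of Helleloid reported in~\cite{Fad1} shows that (\ref{eq1}) fails for $G=K_{1,4}$ and $q=2$, so the problem is to find how many colors are needed. Let the {\it birthday threshold} $\tau(G)$ be the least integer $r\ge2$ such that (\ref{eq1}) holds for all $q\ge r$. Fadnavis proved (\ref{eq1}) for claw-free graphs and all $q$~\cite{Fad2}, for stars when $q>\Delta(G)$~\cite{Fad1}, and for arbitrary graphs when $q>4\cdot10^4\Delta(G)^4$~\cite{Fad1}.

Inequality (\ref{eq1}) is tied to two other problems. Taking $\bp$ uniform on $q-1$ of the colors turns it into
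\begin{equation}\label{eq2}
\frac{P(G,q-1)}{(q-1)^n}\le\frac{P(G,q)}{q^n}.
\end{equation}
The case $q=n$ of (\ref{eq2}) is the ``shameful conjecture'' of Bartels and Welsh~\cite{BW}, and Dong~\cite{Don} proved (\ref{eq2}) for all $q\ge n$. Fadnavis~\cite{Fad2} proved it for $q-1>36\Delta(G)^{3/2}$ and conjectured that a bound linear in $\Delta(G)$ suffices. Ning and Yang~\cite{NY} lowered the constant $36$ to $10$.

Secondly, $X_G(\bp)$ is the homomorphism density of $G$ in a complete $q$-partite graph whose parts have relative sizes $p_1,\dots,p_q$. Let $T_q(N)$ be the {\it Tur\'an graph}, the complete $q$-partite graph on $N$ vertices whose part sizes differ by at most one. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW} showed that if $q\ge300n^9$ and $N$ is large, then $T_q(N)$ has the most copies of $G$ among all $K_{q+1}$-free graphs of order $N$. This implies that $\tau(G)\le300n^9$.

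In this article, we determine asymptotically the largest birthday threshold of a graph with given Ore-degree. The upper bound holds for every graph and has no error term.

\begin{theo}\label{th1}
If $q\ge\theta(G)$, then $X_G(\bp)<X_G(\bu)$ for every probability distribution $\bp\ne\bu$ on $[q]$. Hence
\[
\tau(G)\le\theta(G)\le2\Delta(G).
\]
\end{theo}

For stars, this is exactly the range found by Fadnavis. Theorem~\ref{th1} also gives (\ref{eq2}) for all $q\ge2\Delta(G)$. With $q=365$, it says that equally likely birthdays minimize the chance that two friends share a birthday, provided that nobody has more than $182$ friends. Its proof yields an exact extremal result as well.

\begin{cor}\label{cor1}
If $q\ge\theta(G)$ and $N$ is sufficiently large in terms of $G$ and $q$, then $T_q(N)$ is the unique $q$-colorable graph of order $N$ with the maximum number of subgraphs isomorphic to $G$.
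\end{cor}

The next result limits how far Theorem~\ref{th1} can be improved.

\begin{theo}\label{th2}
\begin{enumerate}
\item[\rm(i)] For every integer $t\ge28$, the star $K_{1,t-1}$, whose Ore-degree is $t$, satisfies $\tau(K_{1,t-1})>t-\sqrt{6t}$.
\item[\rm(ii)] For every $\varepsilon>0$ and every sufficiently large integer $\Delta$, there is a bipartite graph $G$ with $\Delta(G)\le\Delta$ and $\tau(G)>(1/\ln2-\varepsilon)\Delta$.
\end{enumerate}
\end{theo}

Together, Theorems~\ref{th1} and~\ref{th2} give
\[
\max_{\theta(G)=t}\tau(G)=t-O(\sqrt t)
\qquad\text{and}\qquad
\Big(\frac1{\ln2}-o(1)\Big)\Delta\le\max_{\Delta(G)\le\Delta}\tau(G)\le2\Delta.
\]
So the bound in terms of the Ore-degree is asymptotically best possible. In terms of the maximum degree, the order of growth is determined, but the best constant, which lies between $1/\ln2\approx1.44$ and $2$, is not.

Write $\partial_i$ for $\partial/\partial x_i$. Since $X_G$ is symmetric, $\partial_2X_G-\partial_1X_G$ vanishes when $x_1=x_2$. Therefore
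\begin{equation}\label{eq3}
Q(G,\bx):=\frac{\partial_2X_G(\bx)-\partial_1X_G(\bx)}{x_1-x_2}
\end{equation}
is a polynomial, homogeneous of degree $n-2$. When $x_1>x_2$ and $Q(G,\bx)>0$, moving a little weight from color $1$ to color $2$ increases $X_G$.

In Section~\ref{sec2}, we write $Q(G,\bx)$ as the difference of two weighted counts of vertices in two-colored components. In Section~\ref{sec3}, we charge the negative count to the positive one along the edges of $G$, and deduce that $Q(G,\bx)>0$ when $q\ge\theta(G)$ and color $2$ has the least weight. Theorem~\ref{th1} and Corollary~\ref{cor1} are derived in Section~\ref{sec4}, and Theorem~\ref{th2} is proved in Section~\ref{sec5}. Section~\ref{sec6} contains a further consequence and two conjectures.

\section{An expression for $Q(G,\bx)$}\label{sec2}

A {\it marked coloring} of $G$ is a pair $(f,M)$, where $f$ is a proper $q$-coloring and $M$ is a non-empty subset of $f^{-1}(1)$. Let $\cM$ be the set of marked colorings. The {\it weight} of $(f,M)\in\cM$ is the polynomial
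\begin{equation}\label{eq4}
\omega(f,M):=(x_1-x_2)^{|M|-1}\,x_2^{|f^{-1}(1)\setminus M|}\prod_{v:\,f(v)\ne1}x_{f(v)}.
\end{equation}
The marks carry the excess of $x_1$ over $x_2$, so that an unmarked vertex of color $1$ weighs the same as a vertex of color $2$. They play a role similar to that of Griffiths' ghost vertex~\cite{Gri} for an external field.

Let $G_f$ be the subgraph of $G$ induced by $f^{-1}(\{1,2\})$, and let $R(f,M)$ be the set of vertices in those components of $G_f$ which meet $M$. Define
\[
A(f,M):=\big(R(f,M)\cap f^{-1}(1)\big)\setminus M,
\qquad
B(f,M):=R(f,M)\cap f^{-1}(2).
\]
The components of $G_f$ are Kempe chains~\cite{Kem}, which also underlie the argument for claw-free graphs in~\cite{Fad2}. The following lemma shows that only the chains containing a mark contribute to $Q(G,\bx)$.

\begin{lem}\label{le1}
For every $q\ge2$,
\[
x_2\,Q(G,\bx)=\sum_{(f,M)\in\cM}\omega(f,M)\big(|B(f,M)|-|A(f,M)|\big).
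\]
\end{lem}

\begin{proof}
Let $\cM'$ consist of all pairs $(f,M)$ with $f$ a proper $q$-coloring and $M\subseteq f^{-1}(1)$. Here $M$ may be empty, in which case $R(f,M)=\emptyset$. For $(f,M)\in\cM'$, put
\[
\omega'(f,M):=(x_1-x_2)^{|M|}\,x_2^{|f^{-1}(1)\setminus M|}\prod_{v:\,f(v)\ne1}x_{f(v)}.
\]
For a set $S$ of size $k$, the binomial theorem gives
\[
\sum_{M\subseteq S}(x_1-x_2)^{|M|}x_2^{|S\setminus M|}=x_1^k,
\qquad
\sum_{M\subseteq S}|S\setminus M|\,(x_1-x_2)^{|M|}x_2^{|S\setminus M|}=kx_2x_1^{k-1}.
\]
Applying these identities with $S=f^{-1}(1)$ for each $f$, we obtain
\begin{equation}\label{eq5}
x_2\big(\partial_2X_G-\partial_1X_G\big)
=\sum_{(f,M)\in\cM'}\omega'(f,M)\big(|f^{-1}(2)|-|f^{-1}(1)\setminus M|\big).
\end{equation}

Given $(f,M)\in\cM'$, let $f^*$ be obtained from $f$ by interchanging colors $1$ and $2$ on every component of $G_f$ that is disjoint from $M$. Then $f^*$ is proper, $G_{f^*}=G_f$ and $R(f^*,M)=R(f,M)$. Hence $(f,M)\mapsto(f^*,M)$ is an involution on $\cM'$. It preserves $\omega'$, because each recolored vertex is unmarked and contributes the factor $x_2$ both before and after the change. It also exchanges the numbers of vertices of colors $1$ and $2$ outside $R(f,M)$.

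Consequently the vertices outside $R(f,M)$ contribute $0$ in total to the right-hand side of (\ref{eq5}). What remains is
\[
\sum_{(f,M)\in\cM}(x_1-x_2)\,\omega(f,M)\big(|B(f,M)|-|A(f,M)|\big),
\]
and dividing by $x_1-x_2$ completes the proof.
\end{proof}

\section{A lower bound for $Q(G,\bx)$}\label{sec3}

The standing assumptions of this section are
\begin{equation}\label{eq6}
q\ge\theta(G)\qquad\text{and}\qquad x_i\ge x_2>0\ \text{ for all }i\in[q].
\end{equation}
Under (\ref{eq6}) all weights are non-negative. Moreover, $\omega(f,M)>0$ whenever $|M|=1$, even if $x_1=x_2$.

For a proper $q$-coloring $f$ and a vertex $w$, let
\[
D(f,w):=\{v\in N(w):\ 1\notin f(N[v])\},
\]
and define
\[
\rho(f,w):=
\begin{cases}
\dfrac{|D(f,w)|}{d(w)-1},&\text{if }d(w)\ge2,\\[2mm]
0,&\text{if }d(w)\le1.
\end{cases}
\]
We bound the negative terms in Lemma~\ref{le1} by recoloring one vertex at a time. Comparing the number of free colors at a vertex with a number of neighbors is familiar from Jerrum's analysis of random colorings~\cite{Jer}.

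\begin{lem}\label{le2}
\[
\sum_{(f,M)\in\cM}\omega(f,M)\,|A(f,M)|
\le\sum_{(f,M)\in\cM}\omega(f,M)\sum_{w\in B(f,M)}\rho(f,w).
\]
\end{lem}

\begin{proof}
Let $(f,M)\in\cM$ and $v\in A(f,M)$. Fix a shortest path in $G_f$ from $M$ to $v$. As $v\notin M$, the vertex $v$ has a predecessor $w$ on this path, and $f(w)=2$. Thus $w\notin M$, so $w$ has a predecessor too, and $d(w)\ge2$.

Since $vw\in E$ and $q\ge\theta(G)$, the number of colors not in $f(N[v])$ is at least
\[
q-1-d(v)\ge d(w)-1.
\]
Fix a set $C$ of exactly $d(w)-1$ such colors. For $c\in C$, let $f_c$ be obtained from $f$ by giving $v$ the color $c$. The following statements hold for each $c\in C$.
\begin{enumerate}
\item[(a)] $(f_c,M)\in\cM$, because $f_c$ is proper and $v\notin M$.
\item[(b)] $w\in B(f_c,M)$, because the part of the path from $M$ to $w$ avoids $v$.
\item[(c)] $v\in D(f_c,w)$, because $c\ne1$, and no neighbor of $v$ has color $1$ as $f(v)=1$.
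\item[(d)] $\omega(f_c,M)=(x_c/x_2)\,\omega(f,M)\ge\omega(f,M)$, by (\ref{eq4}) and (\ref{eq6}).
\end{enumerate}
By (d),
\begin{equation}\label{eq7}
\omega(f,M)\le\sum_{c\in C}\frac{\omega(f_c,M)}{d(w)-1}.
\end{equation}

Let $\mathcal T$ be the set of quadruples $(g,M,w,v)$ with $(g,M)\in\cM$, $w\in B(g,M)$, $d(w)\ge2$ and $v\in D(g,w)$. By (a)--(c), $(f_c,M,w,v)\in\mathcal T$. This quadruple determines $(f,M,v,c)$, since $c=f_c(v)$ and $f$ is recovered by giving $v$ the color $1$. Hence, when (\ref{eq7}) is summed over all $(f,M)\in\cM$ and $v\in A(f,M)$, each member of $\mathcal T$ occurs at most once on the right. Therefore
\[
\sum_{(f,M)\in\cM}\omega(f,M)\,|A(f,M)|
\le\sum_{(g,M,w,v)\in\mathcal T}\frac{\omega(g,M)}{d(w)-1}
=\sum_{(g,M)\in\cM}\omega(g,M)\sum_{w\in B(g,M)}\rho(g,w).
\qedhere
\]
\end{proof}

\begin{lem}\label{le3}
We have $\rho(f,w)\le1$ for all $(f,M)\in\cM$ and $w\in B(f,M)$. The inequality is strict for some such $f,M,w$ with $|M|=1$.
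\end{lem}

\begin{proof}
A vertex $w\in B(f,M)$ is joined to $M$ in $G_f$, so it has a neighbor of color $1$. This neighbor is not in $D(f,w)$. Hence $|D(f,w)|\le d(w)-1$, which proves the first statement.

For the second, choose an edge $wy$, and give $w$ the color $2$ and $y$ the color $1$. If $d(w)\ge2$, choose $z\in N(w)\setminus\{y\}$, and if moreover $yz\notin E$, give $z$ the color $1$ as well. This partial coloring is proper. Since $q\ge\theta(G)\ge\Delta(G)+1$, it extends greedily to a proper $q$-coloring $f$. With $M=\{y\}$ we have $w\in B(f,M)$.

If $d(w)=1$, then $\rho(f,w)=0$. Otherwise both $N[y]$ and $N[z]$ contain a vertex of color $1$, so $|D(f,w)|\le d(w)-2$ and $\rho(f,w)<1$.
\end{proof}

Lemmas~\ref{le1} and~\ref{le2} give the first inequality below, and Lemma~\ref{le3} gives the second.

\begin{theo}\label{th3}
If $q\ge\theta(G)$ and $x_i\ge x_2>0$ for all $i\in[q]$, then
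\[
Q(G,\bx)\ \ge\ \frac1{x_2}\sum_{(f,M)\in\cM}\omega(f,M)\sum_{w\in B(f,M)}\big(1-\rho(f,w)\big)\ >\ 0.
\]
\end{theo}

No upper bound on the ratios $x_i/x_2$ is needed here. This is why distributions far from uniform require no separate treatment.

\section{Proving Theorem~\ref{th1} and Corollary~\ref{cor1}}\label{sec4}

Let $\be_1,\dots,\be_q$ be the standard basis of $\mathbb R^q$.

\begin{proof}[Proof of Theorem~\ref{th1}]
By compactness, $X_G$ attains a maximum on the set of probability distributions on $[q]$. It is therefore enough to show that no $\bp\ne\bu$ is a maximizer.

Let $\bp\ne\bu$, and let $J$ be the set of indices $j$ for which $p_j$ is smallest. Then $J\ne[q]$, and by symmetry we may assume that $1\notin J$. Define
\[
\bp(t):=\bp+t\sum_{j\in J}(\be_j-\be_1).
\]
There is $t_0>0$ such that, for $0<t\le t_0$, the vector $\bp(t)$ is a probability distribution with positive entries whose smallest entries are exactly those indexed by $J$. For such $t$ and each $j\in J$, we apply (\ref{eq3}) and Theorem~\ref{th3} with $j$ in the role of color $2$, which is allowed since $X_G$ is symmetric. As $p_1(t)>p_j(t)$, this gives $\partial_jX_G(\bp(t))>\partial_1X_G(\bp(t))$. Thus
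\[
\frac{d}{dt}X_G(\bp(t))=\sum_{j\in J}\big(\partial_jX_G(\bp(t))-\partial_1X_G(\bp(t))\big)>0
\qquad(0<t\le t_0),
\]
and so $X_G(\bp(t_0))>X_G(\bp)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
With $(y)_k=y(y-1)\cdots(y-k+1)$, let
\[
I(\by):=\sum_f\prod_{i\in[q]}(y_i)_{|f^{-1}(i)|},
\]
where $f$ runs over the proper $q$-colorings of $G$. For non-negative integers $y_1,\dots,y_q$, this counts the injective homomorphisms from $G$ to the complete $q$-partite graph with these part sizes. So it is $|\mathrm{Aut}(G)|$ times the number of copies of $G$ in that graph. The polynomial $I$ is symmetric, has degree $n$, and its homogeneous part of degree $n$ is $X_G$.

For each $N$, let $\by=\by(N)$ maximize $I$ among the non-negative integer vectors with sum $N$. On these vectors, $N^{-n}I(\by)=X_G(\by/N)+O(1/N)$ uniformly. Hence every limit point of $\by(N)/N$ maximizes $X_G$, and Theorem~\ref{th1} shows that $\by(N)/N\to\bu$.

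The polynomial $I(\bx+\be_2)-I(\bx+\be_1)$ vanishes when $x_1=x_2$. It has degree at most $n-1$, and its homogeneous part of degree $n-1$ is $\partial_2X_G-\partial_1X_G$. Therefore
\begin{equation}\label{eq8}
I(\bx+\be_2)-I(\bx+\be_1)=(x_1-x_2)\big(Q(G,\bx)+Q_0(\bx)\big),
\end{equation}
where every term of the polynomial $Q_0$ has degree less than $n-2$.

Suppose that, for infinitely many $N$, two entries of $\by$ differ by at least $2$. By symmetry, let $y_1\ge y_2+2$. Put $\bx=\by-\be_1$, so that $x_1>x_2$ and $\bx/N\to\bu$. The last factor in (\ref{eq8}) equals $N^{n-2}(Q(G,\bu)+o(1))$, which is positive for large $N$ by Theorem~\ref{th3}. Then $I(\bx+\be_2)>I(\by)$, contrary to the choice of $\by$.

Thus, for large $N$, the only optimal complete $q$-partite graph is $T_q(N)$. Every $q$-colorable graph is a spanning subgraph of a complete $q$-partite graph, possibly with empty parts. Finally, $G$ is $q$-colorable and has an edge, so for large $N$ each edge of $T_q(N)$ lies in a copy of $G$. Hence every proper spanning subgraph of $T_q(N)$ has fewer copies.
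\end{proof}

\section{Lower bounds for $\tau(G)$}\label{sec5}

Both parts of Theorem~\ref{th2} use a distribution with one heavy color and $q-1$ equally light ones. The first part extends Helleloid's example to many colors.

\begin{proof}[Proof of Theorem~\ref{th2}\,(i)]
For $G=K_{1,t-1}$ we have $X_G(\bp)=\sum_ip_i(1-p_i)^{t-1}$. Let $q=\lfloor t-\sqrt{6t}\rfloor$. Since $t\ge28$, we have $q\ge t/2$. Take $p_1=\dots=p_{q-1}=1/t$ and $p_q=1-(q-1)/t$. Then
\[
X_G(\bp)>\frac{q-1}{t}\Big(1-\frac1t\Big)^{t-1}>\frac{q-1}{et},
\qquad
X_G(\bu)=\Big(1-\frac1q\Big)^{t-1}<e^{-(t-1)/q}.
\]
Put $z=t/(q-1)>1$. It suffices to show that $1+\ln z\le(t-1)/q$. As $t\le2q$ and $(t-q+1)^2\ge6t$,
\[
z-\frac{t-1}{q}=\frac{t+q-1}{q(q-1)}\le\frac3{q-1}\le\frac{(t-q+1)^2}{2t(q-1)}=\frac{(z-1)^2}{2z}.
\]
Together with the inequality $\ln z\le\frac12(z-z^{-1})$, valid for $z\ge1$, this gives
\[
1+\ln z\le z-\frac{(z-1)^2}{2z}\le\frac{t-1}{q}.
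\]
So (\ref{eq1}) fails for this $q$, and $\tau(G)\ge q+1>t-\sqrt{6t}$.
\end{proof}

For part (ii), we need bipartite graphs with few proper colorings. We find them by the usual first moment computation for random regular bipartite graphs, which is carried out in much greater generality by Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}. The case needed here has a short proof. Let $\varphi(a):=a\ln a-a+1$ for $a\ge0$, where $0\ln0=0$. Note that $\varphi\ge0$.

\begin{lem}\label{le4}
For all $a,b\ge0$, we have $(a-1)(1-b)\le\varphi(a)+\varphi(b)$.
\end{lem}

\begin{proof}
We may assume that the left-hand side is positive, and then by symmetry that $a>1>b$. Let $y=1-b\in(0,1]$. As a function of $a$, the expression $(a-1)y-\varphi(a)$ is largest at $a=e^y$. Hence
\[
(a-1)y-\varphi(a)\le e^y-1-y=\sum_{j\ge2}\frac{y^j}{j!}\le\sum_{j\ge2}\frac{y^j}{j(j-1)}=\varphi(1-y).
\qedhere
\]
\end{proof}

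The {\it type} of a sequence in $[q]^k$ is its empirical distribution on $[q]$. For a distribution $\alpha$ on $[q]$, let
\[
K(\alpha):=\sum_i\alpha_i\ln(q\alpha_i)=\frac1q\sum_i\varphi(q\alpha_i).
\]
We use three standard facts (see \cite[Theorems 11.1.1 and 11.1.4]{CT}):
\begin{enumerate}
\item[(T1)] there are at most $(k+1)^q$ types;
\item[(T2)] $k$ independent samples from $\bu$ have type $\alpha$ with probability at most $e^{-kK(\alpha)}$;
\item[(T3)] if $\alpha$ is a type, then $k$ independent samples from $\alpha$ have type $\alpha$ with probability at least $(k+1)^{-q}$.
\end{enumerate}

\begin{lem}\label{le5}
Let $\Delta\ge1$, $q\ge\Delta+1$ and $k\ge1$. There is a bipartite graph $G$, with two parts of size $k$ and with $1\le\Delta(G)\le\Delta$, such that
\[
X_G(\bu)\le(k+1)^{2q(\Delta+1)}\Big(1-\frac1q\Big)^{\Delta k}.
\]
\end{lem}

\begin{proof}
Let $G$ be the union of $\Delta$ independent uniformly random perfect matchings between two $k$-sets $V_1$ and $V_2$, with parallel edges merged. Consider a map $V_1\cup V_2\to[q]$ with types $\alpha$ on $V_1$ and $\beta$ on $V_2$. The probability that one random matching has no monochromatic edge depends only on $\alpha$ and $\beta$. Call it $\pi(\alpha,\beta)$.

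Now color the vertices of $V_1$ independently according to $\alpha$, and those of $V_2$ according to $\beta$. An independent random matching has no monochromatic edge with probability $(1-\sum_i\alpha_i\beta_i)^k$. Conditional on the types being $\alpha$ and $\beta$, this probability is $\pi(\alpha,\beta)$. By (T3),
\begin{equation}\label{eq9}
\pi(\alpha,\beta)\le(k+1)^{2q}\Big(1-\sum_i\alpha_i\beta_i\Big)^k.
\end{equation}
Let $S=\sum_i(q\alpha_i-1)(1-q\beta_i)$. By Lemma~\ref{le4}, $S\le q(K(\alpha)+K(\beta))$. Since $\Delta\le q-1$ and $K\ge0$,
\begin{equation}\label{eq10}
\Big(1-\sum_i\alpha_i\beta_i\Big)^\Delta
=\Big(1-\frac1q\Big)^\Delta\Big(1+\frac{S}{q(q-1)}\Big)^\Delta
\le\Big(1-\frac1q\Big)^\Delta e^{K(\alpha)+K(\beta)}.
\end{equation}
Using (T2), and then (\ref{eq9}), (\ref{eq10}) and (T1), we get
\[
\Ex\,X_G(\bu)\le\sum_{\alpha,\beta}e^{-k(K(\alpha)+K(\beta))}\pi(\alpha,\beta)^\Delta
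\le(k+1)^{2q(\Delta+1)}\Big(1-\frac1q\Big)^{\Delta k}.
\]
For some outcome $G$, the value $X_G(\bu)$ is at most this expectation.
\end{proof}

\begin{lem}\label{le6}
Let $G$ be a bipartite graph with parts $V_1,V_2$ of size $k$ and with $\Delta(G)\le\Delta$. Let $q\ge3$, $0<s<1$ and $\bp=\big(\frac{1-s}{q-1},\dots,\frac{1-s}{q-1},s\big)$. Then
\[
\frac1k\ln X_G(\bp)\ge\ln(1-s)+\ln\Big(s+(1-s)\Big(1-\frac1{q-1}\Big)^\Delta\Big)-\frac1{8s^2(q-1)}.
\]
\end{lem}

\begin{proof}
With probability $(1-s)^k$, no vertex of $V_2$ receives color $q$. Condition on this event, so that the colors on $V_2$ are independent and uniform on $[q-1]$. For $v\in V_1$, let $U_v$ be the number of colors of $[q-1]$ that are absent from $N(v)$, and let $Z_v=s+(1-s)U_v/(q-1)$. Given the colors on $V_2$, the coloring is proper with probability $\prod_{v\in V_1}Z_v$. By Jensen's inequality,
\begin{equation}\label{eq11}
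X_G(\bp)\ge(1-s)^k\,\Ex\prod_{v\in V_1}Z_v\ge(1-s)^k\exp\Big(\sum_{v\in V_1}\Ex\ln Z_v\Big).
\end{equation}

The variable $U_v$ is a sum of $q-1$ indicators, each with mean $(1-\frac1{q-1})^{d(v)}\ge(1-\frac1{q-1})^\Delta$. Any two of them have non-positive covariance, because $0\le1-\frac2{q-1}\le(1-\frac1{q-1})^2$. Hence $\mathrm{Var}(Z_v)\le\frac1{4(q-1)}$. As $Z_v\ge s$, Taylor's theorem gives
\[
\Ex\ln Z_v\ge\ln\Ex Z_v-\frac{\mathrm{Var}(Z_v)}{2s^2}
\ge\ln\Big(s+(1-s)\Big(1-\frac1{q-1}\Big)^\Delta\Big)-\frac1{8s^2(q-1)}.
\]
Substituting this in (\ref{eq11}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}\,(ii)]
We may assume that $\varepsilon<0.4$, so that $\lambda:=(1/\ln2-\varepsilon)^{-1}$ satisfies $\ln2<\lambda<1$. Let
\[
h(s):=(1-s)\big(s+(1-s)e^{-\lambda}\big).
\]
Then $h(0)=e^{-\lambda}$ and $h'(0)=1-2e^{-\lambda}>0$. So we can fix $s\in(0,1)$ and $\delta>0$, depending only on $\varepsilon$, with $\ln h(s)>-\lambda+2\delta$.

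Let $q=\lfloor\Delta/\lambda\rfloor$. As $\Delta\to\infty$, the lower bound in Lemma~\ref{le6} tends to $\ln h(s)$. Take $\Delta$ so large that this bound exceeds $-\lambda+\delta$ and $q\ge\Delta+1\ge3$. Then take $k$ so large that $(k+1)^{2q(\Delta+1)}\le e^{\delta k}$. For the graph $G$ of Lemma~\ref{le5} and the distribution $\bp$ of Lemma~\ref{le6},
\[
\frac1k\ln X_G(\bu)\le\delta-\frac\Delta q\le\delta-\lambda<\frac1k\ln X_G(\bp).
\]
Thus (\ref{eq1}) fails for this $q$, and $\tau(G)\ge q+1>(1/\ln2-\varepsilon)\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec6}

Theorem~\ref{th1} also controls the generating function of the number $Y$ of monochromatic edges. For $0\le z\le1$, expanding $z^Y$ as a product over the edges gives
\[
\Ex_{\bp}\,z^Y=\sum_{F\subseteq E}(1-z)^{|F|}z^{|E\setminus F|}X_{(V,F)}(\bp).
\]
Deleting edges does not increase the Ore-degree, and the term with $F=\emptyset$ does not depend on $\bp$. So for $q\ge\theta(G)$, the uniform distribution maximizes $\Ex_{\bp}\,z^Y$ for all $z\in[0,1]$ at once. In other words, (\ref{eq1}) extends to the antiferromagnetic Potts model at every temperature.

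The construction for Theorem~\ref{th2}\,(ii) stops working when $(1-1/q)^\Delta$ reaches $1/2$, that is, when a person with $\Delta$ friends has an even chance of sharing a birthday with none of them. We expect that this is the true boundary.

\begin{con}\label{con1}
As $\Delta\to\infty$, the maximum of $\tau(G)$ over the graphs with $\Delta(G)\le\Delta$ is $(1/\ln2+o(1))\Delta$.
\end{con}

The Ore-degree counts a common neighbor of two adjacent vertices twice. It may be enough to count it once.

\begin{con}\label{con2}
For every graph $G$ with at least one edge, $\tau(G)\le\max_{uv\in E}|N(u)\cup N(v)|$.
\end{con}

Conjecture~\ref{con2} holds for triangle-free graphs by Theorem~\ref{th1}, and for claw-free graphs by~\cite{Fad2}. In general it would imply both the bound $\tau(G)\le\theta(G)$ and Dong's theorem that (\ref{eq2}) holds for all integers $q\ge n$.

\end{document}
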